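\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newenvironment{demo}[1]{\par\medskip\noindent{\em #1.}\enspace}{\hfill$\Box$\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\GG}{\widetilde{G}}
\newcommand{\Hy}{\widetilde{H}}
\newcommand{\tG}{\widetilde{H}\Gamma}
\newcommand{\uK}{\underline{K}}
\newcommand{\tFG}{{\mathcal F}^-_{\Gamma}(X)}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\ha}{{\mathfrak a}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cl}{\operatorname{Class}}
\newcommand{\sym}{\operatorname{sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

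\begin{document}
\title{Equivariant $K$-theory, shuffle products, and twisted Heisenberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $\G$ act on a space $X$. Wang proved that the
complexified $K$-groups of $\G^n\rtimes S_n$-equivariant Clifford
supermodules on $X^n$, summed over $n$, form a Hopf algebra which is the
Fock space of a twisted Heisenberg algebra. We give a short proof. We
forget the Clifford action and evaluate ordinary characters on products
of cycles. This single map identifies the sum with a space of symmetric
tensors, induction with the shuffle product, and restriction with
deconcatenation. The only inputs are the classical character theorem for
untwisted equivariant $K$-theory and the nonequivariant K\"unneth theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

An action of a finite group $\G$ on a space $X$ gives an action of the
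wreath product $\G_n=\G^n\rtimes S_n$ on $X^n$. By the work of Segal
\cite{Seg2} for trivial $\G$ (also cf.\ Grojnowski \cite{Gr}) and of Wang
\cite{W1} in general, the groups $K_{\G_n}(X^n)\otimes\C$ together form a
Hopf algebra and a Fock space. Wang then found a spin counterpart
\cite{W2}, in which $\G_n$ is replaced by a double cover $\tG_n$ of
$(\G\times\Z_2)^n\rtimes S_n$, and vector bundles by equivariant Clifford
supermodules. His main theorem (\cite{W2}, Theorems 5.1, 5.2 and 5.3)
makes three assertions about
\[
 \tFG=\bigoplus_{n\ge0}K^-_{\tG_n}(X^n)\otimes\C .
\]
Induction and restriction make it a graded Hopf algebra. As an algebra it
is the supersymmetric algebra on one copy of $K_\G(X)\otimes\C$ in each odd
degree. Natural $K$-theory maps make it an irreducible module over a
twisted Heisenberg superalgebra.

The proof in \cite{W2}, which is the only one we know, has several parts.
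It needs a super version of the decomposition theorem of Adem and Ruan
\cite{AR} for twisted $K$-theory. It needs the classification of the split
conjugacy classes of $\tG_n$ by Jing and Wang \cite{JW}, and an inspection
of each case of that classification to obtain a vanishing property. It
also takes from \cite{W1} a computation of centralizers, a Mackey formula
argument for the Hopf axiom, and a further argument for the Heisenberg
relations.

In this paper we prove all three assertions, for every locally compact
Hausdorff $X$, in two steps. First, forgetting the Clifford action embeds
$\tFG$ in untwisted $K$-theory, as the classes whose characters are
supported on elements with only odd cycles. Second, such a character is a
function of a list of cycles which does not depend on their order, that
is, a symmetric tensor. Induction shuffles two lists and restriction cuts a
list in two. So $\tFG$ is a symmetric algebra with its usual product and
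coproduct, and the Heisenberg operators are multiplications and partial
derivatives. We use no twisted decomposition theorem, no classification of
split classes, no count of centralizers and no Mackey formula. The
K\"unneth isomorphism for $K^-$, which enters the definition of the
coproduct, is proved along the way.

Several ingredients have earlier sources. For $X$ a point and $\G$ trivial,
the first step amounts to the familiar inclusion of the ring of Schur
$Q$-functions in the ring of symmetric functions, cf.\ \cite{Ser,Jo}. The
three sign computations in that step are of the kind used to find split
classes by Read \cite{Re} and in \cite{JW}. The idea of conjugating by an
element which acts trivially on the fixed set is Wang's ``strong vanishing
property''. The second step rests on the usual normal form in a wreath
product (\cite{M}, I, Appendix B; \cite{W1}) and on the induced character
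formula of \cite{Ku,HKR}. Combariza, Rodr\'{\i}guez and Vel\'asquez
\cite{CRV} have already used that formula to reprove the untwisted algebra
isomorphism; see \cite{ABL} for an untwisted analog in Hochschild homology.
The shuffle algebra of symmetric tensors is classical (\cite{Bou}, IV,
\S5), and it occurs in a related setting in \cite{MRS}. Our contribution is
the reduction to untwisted characters, and the resulting derivation of the
whole theorem from one map.

The paper is arranged as follows. Sect.~\ref{sec_group} contains the
definitions. In Sect.~\ref{sec_char} we recall characters in equivariant
$K$-theory and carry out the first step. In Sect.~\ref{sec_structure} we
carry out the second step and obtain the main theorem
(Theorems~\ref{th_hopf} and \ref{th_heis}), with the vertex operator
formula for bundles as a by-product. In the Appendix we treat the double
covers $\widetilde{\G}_n$ by the same method.

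\section{The group $\tG_n$ and its spin superbundles}\label{sec_group}

In this section we recall the setting of \cite{W2}. Throughout, $\G$ is a
finite group and $X$ is a locally compact Hausdorff $\G$-space.

\subsection{The supergroup $\tG_n$}

An element $((\g_1,\dots,\g_n),\sigma)$ of $\G_n$ sends $(p_i)\in X^n$ to
$(\g_ip_{\sigma^{-1}(i)})$. Its {\em cycles} are the orbits of $\sigma$ on
$\{1,\dots,n\}$. We call it {\em regular} if all its cycles have odd
length, that is, if $\sigma$ has odd order.

Let $\Pi_n$ be generated by $a_1,\dots,a_n$ and a central element $z$, with
$z^2=1$, $a_i^2=z$ and $a_ia_j=za_ja_i$ for $i\ne j$. The group $\G_n$
permutes the $a_i$ through $S_n$. Put
\[
 \tG_n=\Pi_n\rtimes\G_n,\qquad \Hy_n=\tG_n/\G^n=\Pi_n\rtimes S_n .
\]
The parity $d:\tG_n\to\Z_2$ is the homomorphism which is $1$ on each $a_i$
and $0$ on $\G_n$. We let $\Pi_n$ act trivially on $X^n$.

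From now on $G$ denotes a subgroup $\G_m\times\G_{n-m}$ of $\G_n$, where
$0\le m\le n$, and $\GG=\Pi_n\rtimes G$. Thus $\GG$ is the group written
$\tG_m\widehat{\times}\tG_{n-m}$ in \cite{W2}, and it is $\tG_n$ when
$m=n$.

Let $x=ag$ with $a\in\Pi_n$ and $g\in G$, and let $B$ be a cycle of $g$.
Separating the indices in $B$ from the others, we write $x=x_Bx'$ with
$x_B,x'\in\GG$. Here $x_B$ collects the generators $a_i$, the
$\G$-components and the part of the permutation with indices in $B$. Then
\begin{equation}\label{eq_factor}
 x_Bx'=z^{d(x_B)d(x')}x'x_B,\qquad x_B\ \text{fixes}\ (X^n)^x\ \text{pointwise}.
\end{equation}
The second statement holds because $x_B$ acts as $x$ does on the
coordinates in $B$ and trivially on the others.

\subsection{The $K$-groups}

Let $Y$ be a compact $G$-space. A {\em spin superbundle} on $Y$ is a
$\GG$-equivariant complex vector bundle $E=E_0\oplus E_1$ on which each $x$
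acts with degree $d(x)$ and $z$ acts as $-1$. Their Grothendieck group,
with odd isomorphisms allowed, is $K^{-,0}_{\GG}(Y)$. Equivalently, one
uses even isomorphisms and imposes $[E]=[E^{op}]$, where $E^{op}$ is $E$
with the opposite grading. Indeed, composition with the grading operator
turns odd isomorphisms $E\to E'$ into even ones $E^{op}\to E'$, and
conversely.

For locally compact $Y$ one takes the classes on the one-point
compactification which vanish at infinity, and one sets
$K^{-,1}_{\GG}(Y)=K^{-,0}_{\GG}(Y\times{\mathbb R})$. Identities between
natural maps which we check for bundles on compact spaces extend to these
groups in the usual way. We write
$\uK^-_{\GG}=(K^{-,0}_{\GG}\oplus K^{-,1}_{\GG})\otimes\C$, and likewise
$\uK_G$ and $\uK$ for ordinary $K$-theory. Tensor products and symmetric
algebras of these spaces obey the sign rule for the grading by $K^0$ and
$K^1$.

Besides restriction $\Res$ and induction $\Ind$ between $\GG$ and $\tG_n$,
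we have the outer tensor product
\[
 k:\uK^-_{\tG_m}(X^m)\otimes\uK^-_{\tG_{n-m}}(X^{n-m})
   \longrightarrow\uK^-_{\GG}(X^n),
\]
where $(x,y)$ acts on $E\boxtimes E'$ by
$e\otimes e'\mapsto(-1)^{d(y)d(e)}xe\otimes ye'$.

\section{Characters in equivariant $K$-theory}\label{sec_char}

In this section we describe the spin $K$-groups of $X^n$ by ordinary
characters.

\subsection{The untwisted case}

Let a finite group $A$ act on a locally compact Hausdorff space $Y$. A
{\em class function} is a family $f(g)\in\uK(Y^g)$, $g\in A$, such that
$f(hgh^{-1})=h_*f(g)$ for all $h\in A$, where $h_*=(h^{-1})^*$. Let
$\Cl_A(Y)$ be the space of class functions. The {\em character} of an
$A$-bundle $E$ is the class function $g\mapsto\sum_\mu\mu[E_\mu]$, where
$E_\mu$ is the $\mu$-eigenbundle of $g$ on $E|_{Y^g}$. The following
theorem is classical \cite{AS,BC,Ku}.

\begin{theorem}\label{th_AS}
The character map is a natural $\Z_2$-graded isomorphism
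$\uK_A(Y)\to\Cl_A(Y)$.
\end{theorem}

We recall why it holds in this generality. On an orbit $A/A'$ it is the
character theory of $A'$. It follows for finite $A$-complexes by
Mayer--Vietoris, for compact spaces by continuity of $K$-theory
\cite{Seg1}, and for locally compact spaces by compactifying. The same
steps give the K\"unneth isomorphism
$\uK(Y)\otimes\uK(Y')\cong\uK(Y\times Y')$, cf.\ \cite{At}.

We identify a class with its character. Characters plainly commute with
restriction and with outer tensor products. For induction from a subgroup
$A'$ one has, as in \cite{Ku,HKR},
\begin{equation}\label{eq_ind}
 (\Ind f)(g)=\sum_{hA'\in(A/A')^g}h_*f(h^{-1}gh).
\end{equation}
Indeed, over $Y^g$ the element $g$ permutes the summands of
$\Ind E=\bigoplus_{hA'}h_*E$, and those which it preserves give the terms
shown. On an orbit of $s>1$ summands, multiply the $j$th one by $\zeta^j$,
where $\zeta=e^{2\pi i/s}$. This conjugates $g$ to $\zeta g$, so the
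contribution of the orbit equals $\zeta$ times itself and is zero.

\subsection{Forgetting the Clifford action}

Forgetting the grading and the action of $\Pi_n$ defines a map
\[
 U:\uK^-_{\GG}(X^n)\longrightarrow\uK_G(X^n)=\Cl_G(X^n).
\]

\begin{theorem}\label{th_forget}
The map $U$ is injective. Its image consists of the class functions
supported on the regular elements of $G$.
\end{theorem}

\begin{demo}{Proof}
Put $Y=X^n$. Let $\widehat G=\GG\rtimes\langle\varepsilon\rangle$, where
$\varepsilon$ is an involution acting trivially on $Y$ and
$\varepsilon x\varepsilon^{-1}=z^{d(x)}x$. With $\varepsilon$ as the grading
operator, a spin superbundle is the same as a $\widehat G$-bundle on which
$z=-1$. Passing to $E^{op}$ preserves the character on $\GG$ and changes its
sign off $\GG$. So the relation $[E]=[E^{op}]$ just discards the values off
$\GG$. By Theorem~\ref{th_AS} for $\widehat G$, the space $\uK^-_{\GG}(Y)$
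therefore consists of the families $f(x)\in\uK(Y^x)$, $x\in\GG$, such that
\begin{equation}\label{eq_spin}
 f(zx)=-f(x),\qquad f(hxh^{-1})=h_*f(x)\quad(h\in\widehat G),
\end{equation}
and $U$ restricts $f$ to $G$. In particular $f(x)=0$ whenever $x$ is
conjugated to $zx$ by an element which fixes $Y^x$ pointwise.

{\em Injectivity.} Let $x=ag$, and let $\sigma$ be the permutation of $g$.
Suppose that $d(x_B)=1$ for some cycle $B$. By (\ref{eq_factor}),
\begin{equation}\label{eq_kill}
 x_B\,x\,x_B^{-1}=z^{d(x')}x,\qquad
 \varepsilon\,x\,\varepsilon^{-1}=z^{d(x')+1}x .
\end{equation}
One of these is $zx$, and both $x_B$ and $\varepsilon$ fix $Y^x$ pointwise.
Hence $f(x)=0$. Otherwise $a$ involves an even number of indices from each
cycle, so modulo $z$ it is a product of elements $a_ia_{\sigma(i)}$. Modulo
$z$, conjugating $ag$ by $a_i$ multiplies $a$ by $a_ia_{\sigma(i)}$. Hence
$x$ is conjugate under $\Pi_n$ to $g$ or $zg$, and $f(x)=\pm f(g)$. Thus
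$Uf$ determines $f$.

{\em The image.} Suppose that $g\in G$ has a cycle $B$ of even length, and
let $b=\prod_{i\in B}a_i$, in cyclic order. Conjugation by $g$ rotates the
factors of $b$, so $gbg^{-1}=z^{|B|-1}b=zb$. Then $bgb^{-1}=zg$ and
$f(g)=0$.

Conversely, let $f_0\in\Cl_G(Y)$ be supported on regular elements. For
$x\in\GG$, put $\kappa(x)=1$ if the image of $x$ in $\Hy_n$ has odd order,
$\kappa(x)=-1$ if that of $zx$ has odd order, and $\kappa(x)=0$ otherwise.
The first two cases exclude each other, as $z$ is central of order $2$. The
function $\kappa$ is invariant under conjugation by $\widehat G$, satisfies
$\kappa(zx)=-\kappa(x)$, and equals $1$ on the regular elements of $G$. So
$f(ag)=\kappa(ag)f_0(g)$ satisfies (\ref{eq_spin}), and $Uf=f_0$.
\end{demo}

\begin{corollary}\label{cor_kunneth}
The map $U$ commutes with $k$, $\Res$ and $\Ind$. The map $k$ is an
isomorphism.
\end{corollary}

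\begin{demo}{Proof}
The case of $\Res$ is clear. The elements of $G$ are even, so they act on
$E\boxtimes E'$ without signs; this is the case of $k$. For $\Ind$, note
that coset representatives for $\G_n/G$ also serve for $\tG_n/\GG$.

The K\"unneth isomorphisms for the fixed sets give, on taking invariants,
$\Cl_G(X^n)=\Cl_{\G_m}(X^m)\otimes\Cl_{\G_{n-m}}(X^{n-m})$. A pair
$(g,g')\in G$ is regular exactly when $g$ and $g'$ are. So $k$ is bijective
by Theorem~\ref{th_forget}.
\end{demo}

\section{Algebraic structures on $\tFG$}\label{sec_structure}

The multiplication on $\tFG=\bigoplus_{n\ge0}\uK^-_{\tG_n}(X^n)$ is
$\Ind\circ\,k$. The comultiplication $\Delta$ in degree $n$ is the sum of
the maps $k^{-1}\circ\Res$ for $0\le m\le n$. The unit and counit are the
inclusion of and the projection onto the degree zero part $\C$. By
Theorem~\ref{th_forget} and Corollary~\ref{cor_kunneth}, we may regard an
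element of degree $n$ as a class function of $\G_n$ supported on regular
elements, and compute both operations with $\G_n$ alone.

\subsection{Characters as symmetric tensors}

Set
\[
 \widetilde W=\bigoplus_{\g\in\G}\uK(X^\g),\qquad
 W=\widetilde W^{\,\G}=\uK_\G(X),\qquad
 L=\bigoplus_{r>0\ \mathrm{odd}}t^rW,
\]
where the symbol $t^r$ records the degree $r$. Let
$TS(L)=\bigoplus_{\ell\ge0}(L^{\otimes\ell})^{S_\ell}$ be the space of
supersymmetric tensors.

The element $c_r(\g)=((\g,1,\dots,1),(1\,2\cdots r))$ of $\G_r$ sends
$(p_1,\dots,p_r)$ to $(\g p_r,p_1,\dots,p_{r-1})$. Its fixed set is the
diagonal copy of $X^\g$. We call
\begin{equation}\label{eq_standard}
 g=\big(c_{r_1}(\g_1),\dots,c_{r_\ell}(\g_\ell)\big)
 \in\G_{r_1}\times\dots\times\G_{r_\ell}\subset\G_n
\end{equation}
a {\em standard element} if the $r_i$ are odd with sum $n$, and we call its
cycles {\em blocks}. Its fixed set is
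$X^{\g_1}\times\dots\times X^{\g_\ell}$.

Let $f\in\tFG$ have degree $n$. For fixed $r_1,\dots,r_\ell$ and varying
$\g_1,\dots,\g_\ell$, the values $f(g)$ form, by the K\"unneth isomorphism,
an element of $t^{r_1}\widetilde W\otimes\dots\otimes t^{r_\ell}\widetilde W$.
Let $\Psi(f)$ be the sum of these tensors over all $(r_1,\dots,r_\ell)$.

\begin{lemma}\label{lem_tensor}
The map $\Psi$ is a linear isomorphism from $\tFG$ onto $TS(L)$.
\end{lemma}

\begin{demo}{Proof}
Every regular element is conjugate to a standard one: renumber the indices,
and then use $\G^n$ to move the $\G$-components of each cycle to its first
place. So to give $f$ is to give its values on standard elements, subject
to $f(hgh^{-1})=h_*f(g)$ whenever $g$ and $hgh^{-1}$ are both standard.

Such an $h$ carries blocks to blocks. It is therefore the product of a
permutation of the blocks and an element preserving each block. On a block
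where $g$ is $c_r(\g)$, the permutation of the latter element commutes with
$(1\,2\cdots r)$. So on that block it has the form
$(h_1,\dots,h_r)\,c_r(\g)^j$ with $h_i\in\G$. The factor $c_r(\g)^j$
commutes with $g$ and acts trivially on its fixed set, so it imposes no
condition. The factor $(h_1,\dots,h_r)$ conjugates $c_r(\g)$ to
\[
 \big((h_1\g h_r^{-1},\,h_2h_1^{-1},\dots,h_rh_{r-1}^{-1}),\,(1\,2\cdots r)\big),
\]
which is standard exactly when $h_1=\dots=h_r$.

The conditions on $\Psi(f)$ are thus invariance under $\G$ in each tensor
factor and invariance under permutations of the factors. They say that
$\Psi(f)\in TS(L)$.
\end{demo}

\begin{definition}\label{def_maps}
For odd $r$, let $ch_r:\uK^-_{\tG_r}(X^r)\to W$ send $f$ to the class
function $\g\mapsto f(c_r(\g))$. For $V\in W$, let
$\varpi_r(V)=\Psi^{-1}(t^rV)$. This is the class with $ch_r\varpi_r(V)=V$
whose character vanishes on all elements with more than one cycle.
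\end{definition}

These are the maps of \cite{W2}, Definition 5.1, written in terms of
characters.

\subsection{The Hopf algebra $\tFG$}

Let $\Sy(L)$ be the supersymmetric algebra on $L$, that is, the symmetric
algebra on its $K^0$ part tensored with the exterior algebra on its $K^1$
part. It is a Hopf algebra in which the elements of $L$ are primitive.

\begin{theorem}\label{th_hopf}
The space $\tFG$ is a graded Hopf algebra, and $t^rV\mapsto\varpi_r(V)$
extends to an isomorphism of $(\Z_+\times\Z_2)$-graded Hopf algebras
\[
 \Sy\Big(\bigoplus_{r>0\ \mathrm{odd}}t^r\uK_\G(X)\Big)
 \stackrel{\cong}{\longrightarrow}\tFG .
\]
Under this isomorphism $ch_r$ is the projection onto
$t^rW\subset\Sy^1(L)$.
\end{theorem}

\begin{demo}{Proof}
The value of $\Delta f$ at a pair of standard elements is the value of $f$
at their concatenation. So $\Psi$ carries $\Delta$ to the deconcatenation
\[
 u_1\otimes\dots\otimes u_\ell\longmapsto\sum_{j=0}^{\ell}
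 (u_1\otimes\dots\otimes u_j)\otimes(u_{j+1}\otimes\dots\otimes u_\ell).
\]

Next let $f,f'$ have degrees $m,n-m$, and evaluate $f\cdot f'$ at the
element (\ref{eq_standard}) by (\ref{eq_ind}). The cosets of
$\G_m\times\G_{n-m}$ correspond to the $m$-element subsets of
$\{1,\dots,n\}$, and $g$ fixes those subsets which are unions of blocks.
For the union of the blocks indexed by $J\subset\{1,\dots,\ell\}$, choose
the representative $h_J\in S_n$ which is increasing on $\{1,\dots,m\}$ and
on its complement. Then $h_J^{-1}gh_J=(g_J,g_{J^c})$, where $g_J$ is the
standard element formed by the blocks in $J$. Hence
\[
 (f\cdot f')(g)=\sum_{J}(h_J)_*\big(f(g_J)\boxtimes f'(g_{J^c})\big),
\]
summed over the $J$ with $\sum_{j\in J}r_j=m$. On fixed sets, $h_J$
shuffles the factors $X^{\g_j}$ back into their original order. So $\Psi$
carries the multiplication to the shuffle product of tensors.

Finally, the symmetrization map
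\[
 \sym:\Sy(L)\longrightarrow TS(L),\qquad
 u_1\cdots u_\ell\longmapsto\sum_{\pi\in S_\ell}\pi(u_1\otimes\dots\otimes u_\ell),
\]
is bijective in characteristic zero. It carries the product to the shuffle
product, because shuffles represent the cosets of $S_j\times S_{\ell-j}$ in
$S_\ell$. It carries the coproduct
$u_1\cdots u_\ell\mapsto\sum_J\pm u_J\otimes u_{J^c}$ to deconcatenation,
as one sees by grouping terms according to the set $J$ of factors before
the cut.

Thus $\Psi^{-1}\circ\sym$ is a graded bijection preserving product,
coproduct, unit and counit. The Hopf algebra axioms and the antipode
transfer from $\Sy(L)$. The statements on $\varpi_r$ and $ch_r$ hold
because $\sym$ preserves $\ell$ and is the identity on $L$.
\end{demo}

\begin{corollary}
If $b_i=\dim K^i_\G(X)\otimes\C$ is finite for $i=0,1$, then
\[
 \sum_{n\ge0}t^n\dim\uK^-_{\tG_n}(X^n)
 =\prod_{r\ge1}\frac{(1+t^{2r-1})^{b_1}}{(1-t^{2r-1})^{b_0}},
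\]
and the Euler numbers of the groups $\uK^-_{\tG_n}(X^n)$ have generating
function $\prod_{r\ge1}(1-t^{2r-1})^{b_1-b_0}$.
\end{corollary}

\subsection{The twisted Heisenberg algebra}

For odd $m>0$, $V\in W$ and $\eta\in W^*$, the operators of \cite{W2} on
$\tFG$ are
\[
 \ha_m(V)f=\frac m2\,\varpi_m(V)\cdot f,\qquad
 \ha_{-m}(\eta)f=\big((\eta\circ ch_m)\otimes1\big)\Delta f,
\]
where $ch_m$ is taken to be zero in degrees other than $m$. Brackets below
are supercommutators.

\begin{theorem}\label{th_heis}
For odd $m,l>0$, $V,V'\in W$ and $\eta,\eta'\in W^*$, we have
\begin{gather*}
 [\ha_{-m}(\eta),\ha_l(V)]=\frac l2\,\delta_{m,l}\langle\eta,V\rangle,\\
 [\ha_m(V),\ha_l(V')]=0,\qquad [\ha_{-m}(\eta),\ha_{-l}(\eta')]=0 .
\end{gather*}
These operators act irreducibly on $\tFG$, which is their Fock space.
\end{theorem}

\begin{demo}{Proof}
Identify $\tFG$ with $\Sy(L)$ by Theorem~\ref{th_hopf}. Then $\ha_m(V)$ is
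multiplication by $\frac m2t^mV$. The component of
$\Delta(u_1\cdots u_\ell)$ in $L\otimes\Sy(L)$ is
$\sum_j\pm u_j\otimes u_1\cdots\widehat{u_j}\cdots u_\ell$. So
$\ha_{-m}(\eta)$ is the superderivation with
$t^lV\mapsto\delta_{m,l}\langle\eta,V\rangle$. This is the Fock
representation, and the relations follow.

Choose a homogeneous basis of $W$, so that $\Sy(L)$ becomes a
superpolynomial algebra. Given a nonzero element, differentiate it with
respect to one of its monomials of highest polynomial degree. The result is
a nonzero constant, which generates $\Sy(L)$ under the multiplications.
\end{demo}

\subsection{Twisted vertex operators}

Let $X$ be compact and let $V$ be a $\G$-bundle. The superbundle
$V|V=V\otimes\C^{1|1}$ has an odd automorphism with square $-1$. Acting by
it on each factor, and by $\G_n$ with the sign rule, makes
$(V|V)^{\boxtimes n}$ a spin $\tG_n$-superbundle. Up to the normalization of
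the operations in the exponent, the following is Proposition 5.2 of
\cite{W2} for bundles.

\begin{proposition}
In $\tFG[[t]]$ we have
\[
 \sum_{n\ge0}t^n\,(V|V)^{\boxtimes n}
 =\exp\Big(\sum_{r>0\ \mathrm{odd}}t^r\,\varpi_r\,ch_r\big((V|V)^{\boxtimes r}\big)\Big).
\]
\end{proposition}

\begin{demo}{Proof}
As a $\G_{r_1}\times\dots\times\G_{r_\ell}$-bundle, $(V|V)^{\boxtimes n}$ is
the outer product of the $(V|V)^{\boxtimes r_i}$. So $\Psi$ sends the left
side to $\sum_\ell u^{\otimes\ell}=\sym(\exp u)$, where
$u=\sum_rt^rch_r((V|V)^{\boxtimes r})$.
\end{demo}

\section{Appendix: The groups $\widetilde{\G}_n$}

The Appendix of \cite{W2} outlines a parallel theory for
$\widetilde{\G}_n=\G^n\rtimes\widetilde S_n$, cf.\ \cite{FJW}. Here
$\widetilde S_n$ is Schur's double cover of $S_n$, with central element $z$,
graded by the sign of a permutation. Lifts $x,y$ of permutations with
disjoint supports satisfy $xy=z^{d(x)d(y)}yx$.

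\begin{theorem}
Theorems~\ref{th_hopf} and \ref{th_heis} hold with $\widetilde{\G}_n$ in
place of $\tG_n$.
\end{theorem}

\begin{demo}{Proof}
Let $\GG$ now be the preimage of $G$ in $\widetilde{\G}_n$. Then
(\ref{eq_factor}) and the description (\ref{eq_spin}) hold as before. If
$x$ has a cycle $B$ of even length, then $d(x_B)=1$, and $f(x)=0$ by
(\ref{eq_kill}).

A regular $g\in G$ has a unique lift $\tilde g$ whose image in
$\widetilde S_n$ has odd order, and this lift is compatible with
conjugation. Put $(Uf)(g)=f(\tilde g)$ for regular $g$ and $(Uf)(g)=0$
otherwise. By (\ref{eq_spin}), $U$ is an isomorphism onto the class
functions of $G$ supported on regular elements. It commutes with $\Res$,
and with $\Ind$ by (\ref{eq_ind}). It commutes with $k$ because the lift of
$(g,g')$ is $\tilde g\tilde g'$, the two factors being even and commuting.
So Theorem~\ref{th_forget} and Corollary~\ref{cor_kunneth} hold for this
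$U$. The proofs of Lemma~\ref{lem_tensor} and of Theorems~\ref{th_hopf} and
\ref{th_heis} use nothing else about the double cover.
\end{demo}

\end{document}
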